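\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator\id{id}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\SL{SL}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\de{{\rm d}}
\newcommand\e{\varepsilon}
\newcommand\ox{\otimes}
\newcommand\bx{\boxtimes}
\newcommand\ol{\overline}
\newcommand\dl{\dim_{\rm l}}
\newcommand\dr{\dim_{\rm r}}
\newcommand\dC{{\mathbf C}}
\newcommand\dP{{\mathbf P}}
\newcommand\dZ{{\mathbf Z}}
\newcommand\dO{{\mathbf O}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

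\begin{center}
EQUIVARIANT DERIVATIONS WITHOUT FAITHFUL FLATNESS

\vspace{1cm}

\parbox[t]{10.5cm}
{Abstract. Hermisson described the equivariant derivations (covariant first
order differential calculi) of a left coideal subalgebra $\cB$ of a Hopf
algebra $\cA$ by right ideals of $\cB$, assuming that $\cA$ is faithfully
flat over $\cB$. We determine without this assumption which derivations
arise from right ideals. If $\cA$ is cosemisimple, or flat over $\cB$ with
bijective antipode, then all of them do exactly if $\cB$ has no nontrivial
costable left ideal. For $q$ not a root of unity, we classify the finite
dimensional calculi on the quantum 2-sphere of Podle\'s for every
$c\in\dC\dP^1$. This includes the values $c(n)=-q^{2n}/(q^{2n}+1)^2$, which
were left open by Hermisson and by Heckenberger and Kolb. There are thirteen
2-dimensional calculi for $c(2)$ and none for the other $c(n)$. On the
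degenerate sphere they occur in families of arbitrarily large dimension.}
\end{center}

\vspace{0.8cm}

\section{\rm PRELIMINARIES}

Let $\cA$ be a Hopf algebra over $\dC$ with structure maps $\Delta$, $\e$,
$S$, and let $\cB$ be a subalgebra with $\Delta(\cB)\subseteq\cA\ox\cB$.
Sweedler's notation is used for $\Delta$ and for coactions, and subcomodules
are also called costable subspaces. We put $b^+=b-\e(b)\,1$ and
$\cB^+=\cB\cap\ker\e$, and $\ol M=M/\cB^+M$ for a left $\cB$-module $M$. A
$\cB$-module is equivariant if it is an $\cA$-comodule and the module
operation is colinear.

We give $P=\cB\ox\cB$ the outer bimodule structure and the tensor product
coaction. Let $\Omega$ be the kernel of the multiplication $P\to\cB$. An
equivariant derivation $\de$ of $\cB$, or covariant first order differential
calculus, is given by a costable subbimodule $N\subseteq\Omega$: it maps $b$
to the class of $1\ox b-b\ox1$ in $\Gamma(\de)=\Omega/N$. Two derivations are
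regarded as equal if they have the same $N$. As in \cite{H}, the left and the
right dimension of $\de$ are
\[
\dl\de=\dim_\dC\Gamma(\de)/\cB^+\Gamma(\de),\qquad
\dr\de=\dim_\dC\Gamma(\de)/\Gamma(\de)\cB^+ .
\]

We call a right ideal $\cR\subseteq\cB^+$ admissible if
$\ol{b_{(1)}}\ox b_{(2)}\in\ol\cA\ox\cR$ for all $b\in\cR$. The following
facts from \cite{H} (Theorem 1 and proof of Theorem 2) hold for all $\cA$ and
$\cB$. A right ideal $\cR\subseteq\cB^+$ defines an equivariant derivation
$\de_\cR$ by
\[
a\,\de_\cR b=a\,b_{(1)}\ox(b_{(2)}^++\cR)\in\cA\ox\cB^+\!/\cR .
\]
For an equivariant derivation $\de$, the kernel $\cR_\de$ of the surjection
$\cB^+\to\ol{\Gamma(\de)}:b\mapsto\ol{\de b}$ is an admissible right ideal.
One has $\cR_{\de_\cR}\subseteq\cR$, and $\de$ is of the form $\de_\cR$ if
and only if $\de=\de_{\cR_\de}$. The two constructions are therefore mutually
inverse precisely when the following statements hold.

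\smallskip
(I) Every equivariant derivation is of the form $\de_\cR$.

(II) $\cR_{\de_\cR}=\cR$ for every admissible $\cR$.
\smallskip

Woronowicz \cite{Wo} proved both for $\cB=\cA$, and Hermisson \cite{H}
(Theorem 2) proved both when $\cA$ is faithfully flat as a right
$\cB$-module. Section \ref{corr} examines (I) and (II) without that
hypothesis. Section \ref{class} states the classification of all finite
dimensional calculi on all Podle\'s spheres, including those spheres for
which (I) is false. The calculi are constructed, and the list is shown to be
complete, in Section \ref{constr}. The degenerate sphere is treated in
Section \ref{cone}.

\section{\rm RANGE OF THE CORRESPONDENCE}
\label{corr}

We say that $\cB$ is left simple if $0$ and $\cB$ are its only costable left
ideals. In this section, flatness refers to $\cA$ as a right $\cB$-module.

\begin{theorem}
\label{th1}
Let $\cB$ be a left coideal subalgebra of a Hopf algebra $\cA$.

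(i) For an equivariant derivation $\de$, the canonical maps
$\Gamma(\de)\to\Gamma(\de_{\cR_\de})$ and
$\Gamma(\de)\to\cA\ox_\cB\Gamma(\de)$ have the same kernel. Thus $\de$ arises
from a right ideal if and only if the second map is injective.

(ii) If $\cA$ is flat, then (II) holds.

(iii) If $\cB$ is not left simple, then it has a nonzero equivariant
derivation with $\dl\de=0$, and (I) fails.

(iv) If $\cA$ is cosemisimple, then (I) holds if and only if $\cB$ is left
simple.

(v) If $\cA$ is flat and $S$ is bijective, then (I), left simplicity of $\cB$
and faithful flatness of $\cA$ are equivalent.
\end{theorem}

\begin{proof}
For an equivariant left module $M$ we have, as in \cite{T}, the natural
isomorphism of left $\cA$-modules
\begin{equation}
\label{can}
\cA\ox_\cB M\to\cA\ox\ol M:\ a\ox m\mapsto a\,m_{(1)}\ox\ol{m_{(2)}} .
\end{equation}
Its inverse is $a\ox\ol m\mapsto a\,S(m_{(1)})\ox m_{(2)}$. For any left
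$\cB$-module $W$, the space $\cA\ox W$ is an equivariant module with
$b\,(a\ox w)=b_{(1)}a\ox b_{(2)}w$ and coaction $\Delta\ox\id$. If $S$ is
bijective, then
\begin{equation}
\label{can2}
\ol{\cA\ox W}\to\cA\ox_\cB W:\ \ol{a\ox w}\mapsto S(a)\ox w
\end{equation}
is an isomorphism. The inverse is well-defined because
$a\ox b\,w=b_{(2)}(S^{-1}(b_{(1)})\,a\ox w)$.

\smallskip
(i) Under \eqref{can} and $\ol{\Gamma(\de)}\cong\cB^+\!/\cR_\de$, the element
$1\ox a\,\de b$ goes to
$a\,b_{(1)}\ox\ol{\de b_{(2)}}=a\,\de_{\cR_\de}b$.

\smallskip
(ii) By \eqref{can}, the functor $M\mapsto\ol M$ is exact on equivariant
modules. Now $\Gamma(\de_\cR)$ is an equivariant submodule of
$\cA\ox\cB^+\!/\cR$, where both structures act on the first factor. Hence
$\ol{\Gamma(\de_\cR)}\to\ol\cA\ox\cB^+\!/\cR$ is injective. It maps
$\ol{\de_\cR b}$ to $\ol{b_{(1)}}\ox(b_{(2)}^++\cR)$, which is zero if $\cR$
is admissible and $b\in\cR$. So $\cR\subseteq\cR_{\de_\cR}$.

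\smallskip
(iii) Let $J\neq0,\cB$ be a costable left ideal. Since
$b=b_{(1)}\e(b_{(2)})$, we have $\e(J)\neq0$, that is, $\ol{\cB/J}=0$.
If $J\cB\neq\cB$, take $N=J\Omega$. The left module $\Omega$ is nonzero and
free, so $\Omega/N$ is a nonzero direct sum of copies of $\cB/J\cB$. If
$J\cB=\cB$, take $N=\Omega\cap(J\ox\cB)$. Then $\Omega+J\ox\cB=P$, so
$\Omega/N\cong(\cB/J)\ox\cB$. In both cases $\Omega/N\neq0$ and
$\ol{\Omega/N}=0$. By (i) and \eqref{can}, this derivation does not arise
from a right ideal.

\smallskip
(iv) Let $\cB$ be left simple and let $h$ be the Haar functional. The left
ideal $\{b\in\cB\mid h(\cB\,b)=0\}$ is costable, because
$b_{(1)}h(a\,b_{(2)})=S(a_{(1)})\,h(a_{(2)}b)$. It does not contain $1$, so
it is zero. The algebra $\cB$ is the direct sum of the finite dimensional
spaces $\cB\cap\cC$, where $\cC$ runs through the simple subcoalgebras of
$\cA$. By \cite{La}, $S^2(\cC)=\cC$, and $h(\cC'\cC)=0$ unless $\cC'=S(\cC)$.
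Thus $\cB\cap\cC$ embeds into the dual of $\cB\cap S(\cC)$. The same holds
with $\cC$ and $S(\cC)$ exchanged, so these pairings are perfect.

Consequently each $a\in\cA$ determines a unique $\varphi(a)\in\cB$ with
$h(\varphi(a)\,b)=h(a\,b)$ for all $b\in\cB$. The map $\varphi$ is a right
$\cB$-linear retraction onto $\cB$. Hence $M\to\cA\ox_\cB M$ is injective for
every $M$, and (I) follows from (i). The converse is (iii).

\smallskip
(v) In view of (iii) and Hermisson's theorem, it remains to deduce faithful
flatness from left simplicity. This step is due to Masuoka and Wigner
\cite{MW}; we give the short argument. Suppose $W\neq0$ and
$\cA\ox_\cB W=0$. By \eqref{can2} and \eqref{can}, $M=\cA\ox W$ satisfies
$\cA\ox_\cB M=0$. Let $J\neq\cB$ be the annihilator of a finite dimensional
subcomodule $V\neq0$ of $M$. It is costable, since
\begin{equation}
\label{ann}
b_{(1)}\ox b_{(2)}v=(b\,v_{(2)})_{(1)}\,S^{-1}(v_{(1)})\ox(b\,v_{(2)})_{(2)} .
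\end{equation}
As $\cB/J$ embeds into $M^{\dim V}$, flatness gives $\cA\ox_\cB\cB/J=0$. So
$J\neq0$, and $\cB$ is not left simple.
\end{proof}

By Skryabin \cite{Sk2} (Theorems 4.3 and 4.5), the hypotheses of (v) hold
whenever $\cA$ is Noetherian and residually finite dimensional and $\cB$ is
Noetherian. In this class, (II) is always true, and the hypothesis of
Hermisson's theorem is necessary as well as sufficient. The next three
examples, all with bijective antipode, show that flatness or cosemisimplicity
cannot be dropped from (ii), (iv) and (v).

\smallskip
(a) \emph{(II) can fail.} Let $\cA$ be the group algebra of the free group on
$g_1,g_2$, let $\cB=\dC\langle g_1,g_2\rangle$ and $\cR=(g_1-g_2)\,\cB$. This
right ideal is admissible because $\ol\cA=\dC$. The subbimodule $N$ of
$\de_\cR$ is graded by the group. An element of degree $g$ has the form
$\sum_v\beta_v\,gv^{-1}\ox v$, where $v$ runs through the final segments of
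the word $g$ and $\sum_v\beta_v\,v\in\cR$. These $v$ have different lengths,
while $\cR$ is graded by length and contains no word. Hence $N=0$ and
$\cR_{\de_\cR}=0$.

\smallskip
(b) \emph{(I) and (II) do not imply faithful flatness.} We use an extension
of the kind found by Schauenburg \cite{Sc}. The free Hopf algebra $H$ on the
$2\times2$ matrix coalgebra has generators $x^r_{ij}$, $r\geq0$, with
$S(x^r_{ij})=x^{r+1}_{ji}$. By Nichols \cite{Ni} (see \cite{Ch1}, Section 1),
it has a basis consisting of the words which contain none of
\[
x^r_{i2}\,x^{r+1}_{j2},\quad x^{r+1}_{2i}x^r_{2j},\quad
x^r_{i2}\,x^{r+1}_{j1}x^{r+2}_{k1},\quad x^{r+2}_{2i}x^{r+1}_{1j}x^r_{1k}.
\]
Put $u_{ij}=x^0_{ij}$ and $H'=S(H)$. The basis shows that $u_{11}\notin H'$,
that $u_{11},u_{21}$ are right linearly independent over $H$, and that $S^2$
is injective. So $H$ embeds into its direct limit $\hat H$ along $S^2$, which
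has a bijective antipode.

For $\cB=H'$ and $\cA=\hat H$, the statements (I) and (II) reduce to the case
$\cA=\cB$, because $\Delta(\cB)\subseteq\cB\ox\cB$. The matrix $(S(u_{ij}))$
has the inverse $(u_{ij})$. Its rows therefore generate the left module
$\hat H^2$, but
\begin{equation}
\label{rows}
(1,0)\mbox{ is not a left $H'$-linear combination of the rows of }
(S(u_{ij})).
\end{equation}
Hence $\cA$ is not faithfully flat.

\smallskip
(c) \emph{Left simplicity does not imply (I).} Let $\sigma$ be the flip of
$\hat H\ox\hat H$, and identify $\hat H$ with $\hat H\ox1$. Let
$\cA=(\hat H\ox\hat H)\,p_0\oplus(\hat H\ox\hat H)\,p_1$ be the smash
coproduct, with central idempotents $p_i$, $i\in\dZ/2\dZ$, and
$\Delta(a\,p_i)=\sum_j a_{(1)}p_j\ox\sigma^j(a_{(2)})\,p_{i+j}$. Put
\[
\cB=(H'\ox H)\,p_0\oplus(H\ox H')\,p_1 .
\]
A nonzero costable left ideal contains some $a\,p_0$ with $\e(a)=1$. It then
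contains $S(a_{(1)})\,a_{(2)}\,p_0=p_0$, and by costability also $p_1$. So
$\cB$ is left simple.

For $k=1,2$, consider the following elements of $\Omega$:
\[
\textstyle\xi_k=\sum_iS(u_{ki})\,p_0\ox u_{i1}\,p_1,\qquad
\xi'_k=\sum_i\sigma(S(u_{ki}))\,p_1\ox\sigma(u_{i1})\,p_0 .
\]
The coaction maps $\xi_k$ to $p_0\ox\xi_k+p_1\ox\xi_k'$, so they generate a
costable subbimodule $N$. The element $\gamma=p_0\ox u_{11}p_1$ equals
$\sum_ku_{1k}\,\xi_k$ in $\cA\ox_\cB\Omega\subseteq\cA\ox\cB$, hence it
vanishes in $\cA\ox_\cB(\Omega/N)$. Suppose $\gamma\in N$. Then
$\gamma\in p_0Np_1=\sum_k\cB\,\xi_k\cB$. Applying $\id\ox\e$ to both copies
of $\hat H\ox\hat H$ gives
$1\ox u_{11}\in\sum_kH'\bigl(\sum_iS(u_{ki})\ox u_{i1}\bigr)H$. Applying
$u_{11}a+u_{21}b\mapsto(\e(a),\e(b))$ to the second factor now contradicts
\eqref{rows}. By Theorem \ref{th1} (i), (I) fails.

\smallskip
Projections defined by the Haar functional, as in the proof of (iv), were
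used for $*$-coideal subalgebras in \cite{Ch2}.

\section{\rm CLASSIFICATION}
\label{class}

From now on $q\neq0$ is not a root of unity and $\cA=\cO(\SL_q(2))$. The
Podle\'s sphere \cite{Po} is a right coideal subalgebra $\cB$ of $\cA$,
generated by a spin 1 subcomodule with basis $e_{-1},e_0,e_1$. With the
notation $\alpha_i=\e(e_i)$ of \cite{H}, put $e=e_1$, $f=e_{-1}$ and
$y=(e_0-\alpha_0)/(q^2+1)$. The defining relations become
\begin{equation}
\label{rel}
e\,y=q^2y\,e,\quad y\,f=q^2f\,y,\quad f\,e=\pi(y),\quad e\,f=\pi(q^2y),
\end{equation}
where $\pi(y)=\alpha_{-1}\alpha_1-\alpha_0\,y-y^2$. As a comodule algebra,
$\cB$ depends only on $c=\alpha_{-1}\alpha_1:\alpha_0^2\in\dC\dP^1$. The
remaining case $\pi(y)=-y^2$ is the degenerate sphere ($\rho=\lambda=0$ in
\cite{H}). In all cases $\cB$, like $\cA$, is a Noetherian domain. As a
comodule it contains each integer spin $k$ once, with highest weight vector
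$e^k$.

Section \ref{corr} applies to left $\cB$-modules through $\cA^{\rm cop}$ and
to right $\cB$-modules through $\cA^{\rm op,cop}$. In the second case, left
ideals take the place of right ideals. We set $c(n)=-q^{2n}/(q^{2n}+1)^2$ and
record the classification in the series
\[
Z_c=\sum_\de s^{\dl\de}\,t^{\dr\de},
\]
summed over all equivariant derivations with $\dr\de<\infty$, the zero
derivation included. We abbreviate $w=st$.

\begin{theorem}
\label{th2}
Let $c\in\dC\dP^1$. The two dimensions of an equivariant derivation of $\cB$
do not depend on the embedding of $\cB$ in $\cA$, and if one is finite, so is
the other. The series $Z_c$ is as follows.

(i) If $c=0$, then $Z_c=\sum_{k\geq0}p(k+1)\,w^k$, where $p$ is the partition
function.

(ii) If $c=c(n)$ with $n\geq1$, then, with $m$ running through odd numbers,
\begin{align*}
Z_c={}&\bigl((1+s^n)(1+t^n)+w^n\bigr)\,\prod_{m>2n}(1+2\,w^m)\\
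&\times\prod_{1<m<2n}\bigl(1+(1+s^n)(1+t^n)(1+w^m)+w^{n+m}\bigr).
\end{align*}

(iii) If $c=-q^j/(1+q^j)^2$ with $j\geq1$ odd, or $c=q^j/(1-q^j)^2$ with
$j\geq0$, then
\[
Z_c=\prod_{i\geq1}(1+w^{2i+1})\,\prod_{i\geq0}(1+w^{j+2i+1}).
\]

(iv) For all other $c$, including $c(0)$, one has
$Z_c=\prod_{i\geq1}(1+w^{2i+1})$.
\end{theorem}

Heckenberger and Kolb \cite{HK} classified the finite dimensional calculi
under the assumptions $c\neq0$ and $c\neq-q^j/(1+q^j)^2$ for all $j\geq0$.
Their result covers the second family in (iii), and (iv) except for $c(0)$.
Part (i) is a direct application of Hermisson's theorem. The main new case is
(ii), in which the calculi are not determined by ideals.

The coefficient of $t^2$ answers the question left open in \cite{H} for
$c=c(0),c(1),\ldots\,$. It vanishes for $c(n)$ with $n\neq2$, and for $c(2)$
it is
\[
(1+s^2)^2+(1+2s^2)(2+s^2)=3+7s^2+3s^4 .
\]
So the number of calculi of right dimension 2 is three for $c=0$, one for
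$c=\mp q/(1\pm q)^2$, thirteen for $c=c(2)$, and zero for every other
$c\in\dC\dP^1$. Two of the thirteen appear in \cite{H}. Seven of them also
have left dimension 2.

We first interpret the dimensions. Let $\rk M$ be the dimension of a
$\cB$-module $M$ after extension of scalars to the skew field of fractions of
$\cB$. For a comodule $M$, let $M_{\leq k}$ be the sum of its simple
subcomodules of spin at most $k$. Put $g(M)=\lim_kk^{-2}\dim M_{\leq k}$ if
this limit exists. The following lemma also holds with left and right
exchanged. The use of quotient rings in its first part follows \cite{Sk1}.

\begin{lemma}
\label{rank}
Let $M$ be an equivariant right module over a Podle\'s sphere $\cB$, possibly
the degenerate one.

(i) $\dim M/M\cB^+=\rk M$, and the kernel of $M\to M\ox_\cB\cA$ is the
torsion submodule. Moreover, $\cA$ is flat over $\cB$.

(ii) If $M$ is finitely generated, then $\rk M=g(M)$.

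(iii) Suppose that $\cB$ has a smallest nonzero costable right ideal $I$. If
$\rk M<\infty$, then $MI$ is finitely generated. If $M=MI$ and $g(M)<\infty$,
then $\rk M=g(M)$.
\end{lemma}

\begin{proof}
(i) By \eqref{can}, $M\ox_\cB\cA$ is free over $\cA$ of rank
$\dim M/M\cB^+$. Extension of scalars to the skew field of fractions of
$\cA$, which contains that of $\cB$, gives the first two claims. It also
shows that $M\mapsto M/M\cB^+$ is exact, so $\cA$ is flat by \eqref{can2}.

(ii) Let $M=V\cB$ with a finite dimensional subcomodule $V=V_{\leq l}$. By
the Clebsch--Gordan rule,
$M_{\leq k-l}\subseteq V\cB_{\leq k}\subseteq M_{\leq k+l}$. The module $M$
has a free submodule of rank $r=\rk M$, and the kernel of $V\ox\cB\to M$ has
one of rank $\dim V-r$. Since $\dim\cB_{\leq k}=(k+1)^2$, there is a constant
$l'$ such that, for large $k$,
\[
r\,(k-l')^2\leq\dim V\cB_{\leq k}\leq(k+1)^2\dim V-(\dim V-r)(k-l')^2 .
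\]

(iii) Choose a finitely generated costable submodule $M'$ of the same rank as
$M$. A finite dimensional subcomodule of the torsion module $M/M'$ has a
nonzero annihilator, which is costable by \eqref{ann}. Hence
$MI\subseteq M'$, and $MI$ is finitely generated. If $g(M)<\infty$, then (ii)
bounds the ranks of the finitely generated submodules, so $\rk M<\infty$. If
moreover $M=MI$, then (ii) applies to $M$.
\end{proof}

In particular, $\dl\de$ and $\dr\de$ are the left and the right rank of
$\Gamma(\de)$, whatever the embedding.

\begin{proof}[Proof of Theorem \ref{th2} for $c=0$]
Choose $\alpha_{\pm1}=0$ and $\alpha_0=-1$. Then $\cA/\cA\cB^+$ is the
function algebra of the diagonal torus, and $\cA$ is faithfully flat on both
sides \cite{MS}. By Theorem \ref{th1} (v), Lemma \ref{rank} (iii) applies
with $I=\cB$. So the two dimensions agree if one of them is finite. By
Hermisson's theorem, the derivations of dimension $k$ correspond to the left
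ideals $\cL\subseteq\cB^+$ which are graded by weight and satisfy
$\dim\cB/\cL=k+1$.

The element $y$ is nilpotent on $\cB/\cL$. Otherwise it has an eigenvector
$v$ with nonzero eigenvalue and $e\,v=0$. By \eqref{rel} this eigenvalue is
$1$, and the last nonzero vector $f^iv$ gives $q^{2i+2}=1$, which is
excluded. The weight spaces of $\cB$ are $\dC[y]\,e^i$ and $\dC[y]\,f^i$.
Hence $\cL$ is spanned by some of the basis elements
\[
b_{ij}=y^je^{i-j}\quad(i\geq j\geq0),\qquad b_{ij}=y^if^{j-i}\quad(j\geq i\geq0).
\]
We have $y\,b_{ij}=b_{i+1,j+1}$. Up to left factors in $\dC[y]$ with nonzero
constant term, $e\,b_{ij}=b_{i+1,j}$ and $f\,b_{ij}=b_{i,j+1}$. So such a
span is a left ideal exactly if the omitted pairs $(i,j)$ form a Young
diagram. It lies in $\cB^+$ exactly if the diagram is nonempty.
\end{proof}

\section{\rm CONSTRUCTIONS}
\label{constr}

In this section $c\neq0$. Let $U=U_q(\mathfrak{sl}_2)$ be as in \cite{Ja},
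with $\Delta(E)=E\ox1+K\ox E$, $\Delta(F)=F\ox K^{-1}+1\ox F$ and Casimir
element $C=(q-q^{-1})^2FE+qK+q^{-1}K^{-1}$. Weights are eigenvalues of $K$,
and a weight vector is singular if $E$ annihilates it. We write $V_m^\pm$ for
the simple module of dimension $m$ and highest weight $\pm q^{m-1}$. Right
$\cA$-comodules are the same as direct sums of modules $V_m=V_m^+$.

Let $X_\nu$ be the Verma module of highest weight $q^{-1}\nu$. On it, $C$
acts by $\nu+\nu^{-1}$, and it is simple unless $\nu^2\in\{q^2,q^4,\ldots\}$.
For finite dimensional $V$, both $V\ox X_\nu$ and $X_\nu\ox V$ have
filtrations with quotients $X_{\nu\omega}$, where $\omega$ runs through the
weights of $V$.

Write $c=-(\mu+\mu^{-1})^{-2}$, choosing $\mu=q^n$ if $c=c(n)$, $n\geq0$. For
the other values of $c$ we have $\mu^2\notin q^{2\dZ}$. In
$U_\mu=U/(C-\mu-\mu^{-1})$, the elements
\[
e=(q^2-1)\,K^{-1}E,\qquad f=(q-q^{-1})\,F,\qquad y=q^{-1}K^{-1}
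\]
satisfy \eqref{rel} with $\pi(y)=-(y-\mu)(y-\mu^{-1})$. This gives the
well-known homomorphism $\cB\to U_\mu$, cf.~\cite{Ma}, \cite{DC}. It is
$U$-linear for the adjoint action $u\triangleright b=u_{(1)}b\,S(u_{(2)})$.
Put $X=X_\mu$. No power of $e$ annihilates $X$, so $\cB$ acts faithfully on
$X$. Thus $\cB\subseteq U_\mu$, and $U_\mu$ is obtained from $\cB$ by
inverting $y$.

Let $\tau$ be the antiautomorphism of $U$ which fixes $K$ and exchanges $e$
and $f$. It is a coalgebra map and fixes $C$, so
$\tau(u\triangleright b)=\tau(S(u))\triangleright\tau(b)$. Hence
$a\ox b\mapsto\tau(b)\ox\tau(a)$ permutes the costable subbimodules of $P$,
preserves $\Omega$ and exchanges left and right. We call this map the
reflection. Because of it, the finiteness claim in Theorem \ref{th2} follows
once the derivations with $\dr\de<\infty$ are listed.

Let $\dO$ be the category of $U$-modules which are sums of weight spaces with
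weights in $\mu\,q^{2\dZ-1}$ and on which $E$ is locally nilpotent. For
$M\in\dO$, let $\Phi(M)$ be the locally finite part of the $U$-module
$\Hom_\dC(X,M)$. It is an equivariant right $\cB$-module. The next lemma is a
form of the Bernstein--Gelfand correspondence \cite{BG}; see \cite{Jo} for
quantum groups. We include a proof.

\begin{lemma}
\label{bg}
(i) The functor $\Phi$ is exact. The module $V_{2k+1}$ occurs in
$\Phi(X_{\mu q^{2j}})$ once if $k\geq|j|$, and not otherwise.

(ii) Let $V$ be a direct sum of modules $V_{2k+1}$. Then
$\Phi(V\ox X)=V\ox\cB$, and every costable right submodule $N$ of $V\ox\cB$
satisfies $N=\Phi(NX)$.

(iii) If $\mu\neq1$, then $N\mapsto NX$ is a lattice isomorphism onto the
$U$-submodules of $V\ox X$.
\end{lemma}

\begin{proof}
(i) The element $C$ acts locally finitely on $M\in\dO$. In its generalized
eigenspace for $\mu+\mu^{-1}$, singular vectors have weight
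$q^{-1}\mu^{\pm1}$. Since $\mu^{-1}\neq\mu\,q^{2i}$ for $i>0$, all vectors of
weight $q^{-1}\mu$ in this eigenspace are singular. They form the space
$\Hom_U(X,M)$, which is therefore exact in $M$. For $M=X_\nu$ it has
dimension $1$ if $\nu=\mu$, and $0$ otherwise. Both claims now follow from
$\Hom_U(V_{2k+1},\Phi(M))\cong\Hom_U(X,V_{2k+1}\ox M)$.

(ii) The natural map $V\ox\cB\to\Phi(V\ox X)$ is injective. For $V=V_{2l+1}$,
both sides contain $V_{2k+1}$ exactly $2\min(k,l)+1$ times, so it is
bijective. The general case follows because $\Phi$ commutes with direct sums.
Now $NX$ is the image of $N\ox X\to V\ox X$. By exactness, $\Phi(NX)$ is the
image of $N\ox\cB\to V\ox\cB$, which is $N$.

(iii) A nonzero $M\in\dO$ contains a simple submodule. This is either a Verma
module or, if $\mu=q^n$, possibly a module $V_m$ with $m\equiv n$ modulo $2$.
For $n\geq1$ the latter is a quotient of $V_{m+n-1}\ox X$. So
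$\Phi(M)\neq0$. Let $\cN\subseteq V\ox X$ be a submodule and $N=\Phi(\cN)$.
Then $NX\subseteq\cN$ and $\Phi(\cN/NX)=0$, hence $\cN=NX$.
\end{proof}

Let $Y$ be the unique simple submodule of $X$ and
$I=\Phi(Y)=\{b\in\cB\mid bX\subseteq Y\}$. If $c=c(n)$ with $n\geq1$, then
$Y=X_{q^{-n}}$, $X/Y=V_n$ and $\cB/I=\End(V_n)$. Otherwise $Y=X$ and $I=\cB$.
By Lemma \ref{bg} and the symmetry $\tau$, the only costable one-sided ideals
of $\cB$ are $0$, $I$ and $\cB$. In particular $I^2=I$ and $IX=Y=IY$. Theorem
\ref{th1} and Lemma \ref{rank} (i) now show that (II) holds for every $c$,
and that (I) fails exactly for $c(1),c(2),\ldots\,$.

To take the left action into account, we use the smash products
$D=\cB\,\#\,U\subseteq U_\mu\,\#\,U$. Write $\hat u$ for $u\in U$ in the
second factor, and put $u'=S(u_{(1)})\,\hat u_{(2)}$. The elements $u'$
commute with $U_\mu$, and $(uv)'=u'v'$ and $\hat u=u_{(1)}u'_{(2)}$. Thus
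$U_\mu\,\#\,U=U_\mu\ox U'$, where $U'$ is a copy of $U$. (An auxiliary action
of $U$, on tangent spaces, also underlies \cite{HK}.) For a $U_\mu$-module
$Z$ and a $U$-module $V$, we denote by $Z\bx V$ the resulting $D$-module, on
which $\hat u$ acts by $\Delta(u)$.

The central element $C'$ lies in $D$. Indeed, $K'=K^{-1}\hat K$,
$E'=K^{-1}(\hat E-E)$ and $F'=\hat F-FK'^{-1}$ give
$C'\equiv q^{-1}(f\,e+1)\,K'^{-1}$ modulo $D$, and $f\,e+1\in\dC[y]\,y$.

The weights of a $D$-module are those of $\hat K$. We call a $D$-module in
$\dO$ small if its weights $\mu\,q^{2i-1}$ have $i$ bounded above and its
weight spaces have bounded dimension. Smallness passes to subquotients and
extensions. Consider the induced $D$-modules
\[
\cM=\cB\ox X,\qquad\cM'=\cB\ox Y\subseteq\cM .
\]
The functor $\Phi$ takes $D$-modules to equivariant bimodules, and
$\Phi(\cM)=P$. A costable subbimodule $N\subseteq P$ gives a $D$-submodule
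$\cN=NX$ of $\cM$ with $P/N=\Phi(\cM/\cN)$. We have $N\subseteq\Omega$
exactly if $\cN$ lies in the kernel of the action map $\cM\to X=X\bx V_1$. If
$P/N$ has finite right rank, then
\begin{equation}
\label{fin}
\cM'/(\cM'\cap\cN)\mbox{ is small.}
\end{equation}
Indeed, Lemma \ref{rank} (iii) gives $PI\subseteq V\cB+N$ with a finite
dimensional subcomodule $V$, so $\cM'\subseteq VX+\cN$.

\begin{lemma}
\label{small}
Let $M$ be small. Then $y$ acts bijectively, so $M$ is a module over
$U_\mu\ox U'$. Let $M^\nu$ be the generalized eigenspace of $K\in U_\mu$ for
$q^{-1}\nu$.

(i) $M$ is the direct sum of the $U'$-modules $M^\nu$ with
$\nu=\mu^{\pm1}q^{-2i}$, $i\geq0$. The map $F:M^{q^2\nu}\to M^\nu$ is
bijective unless $\nu=\mu^{\pm1}$.

(ii) If $\nu=\mu^{\pm1}$ and $X_\nu$ is simple, then $M^\nu$ is finite
dimensional and $K$ acts on it by a scalar.
\end{lemma}

\begin{proof}
The kernel of $y$ is stable under $e$, and $f\,e=-1$ on it. As $e$ raises
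weights, this kernel is zero. Since $y$ preserves the finite dimensional
weight spaces, it is bijective and $M=\bigoplus_\nu M^\nu$.

(i) The operators $FE$ on $M^\nu$ and $EF$ on $M^{q^2\nu}$ have the single
eigenvalue $(\mu+\mu^{-1}-\nu-\nu^{-1})/(q-q^{-1})^2$. This and the local
nilpotence of $E$ give both claims.

(ii) By (i), the powers of $F$ map $M^\nu$ injectively into different
generalized eigenspaces. Finitely many independent weight vectors of $M^\nu$
can thus be moved into one weight space of $M$ without losing independence.
So $\dim M^\nu<\infty$. On a finite dimensional $U'$-module $K'$ is
diagonalizable, and hence so is $K=\hat KK'^{-1}$.
\end{proof}

If $\mu=q^n$ with $n\geq1$, let $X^\vee$ be the dual Verma module. It is a
nonsplit extension with submodule $V_n$ and quotient $Y$. Let $Z$ be $X^\vee$
or a simple Verma module, with highest weight $q^{-1}\nu$. Then $Z$ has a
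basis of weight vectors $z_i$ with $Ez_0=0$ and $Ez_{i+1}=z_i$. The equation
$\Delta(E)\sum_iz_i\ox v_i=0$ determines all $v_i$ from an arbitrary $v_0$.
Therefore, for finite dimensional $V$,
\begin{equation}
\label{sing}
\Hom_U(X_{\nu\omega},Z\ox V)\cong\{v\in V\mid Kv=\omega\,v\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2} (iii), (iv)]
Here $\cM'=\cM$, and $X_\mu$ and $X_{\mu^{-1}}$ are simple. By Lemma
\ref{small}, a small module $M$ is the direct sum of the $X_\nu\bx M^\nu$
with $\nu\in\{\mu,\mu^{-1}\}$. So it is a finite direct sum of simple modules
$X_\nu\bx V_m^\pm$. By \eqref{sing}, the space
\[
\Hom_D(\cM,X_\nu\bx V_m^\pm)=\Hom_U(X,X_\nu\ox V_m^\pm)
\]
has dimension $1$ if $\mu/\nu$ is a weight of $V_m^\pm$, and $0$ otherwise.
The simple small quotients of $\cM$ are therefore

\smallskip
$\bullet$ $X\bx V_m$ with $m$ odd, and

$\bullet$ $X_{\mu^{-1}}\bx V_m^\pm$ with $m=j+1,j+3,\ldots\,$, if $\mu\neq1$
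and $\pm\mu^2\in\{q^j,q^{-j}\}$, $j\geq0$.
\smallskip

\noindent
The second family occurs exactly for the values of $c$ in (iii). Every small
quotient $\cM/\cN$ is the direct sum of a finite set of these modules, and
the set determines $\cN$. Conversely, every finite set occurs.

By Lemma \ref{bg} (i), $g(\Phi(X_\nu\bx V_m^\pm))=m$. By Lemma \ref{rank}
(iii), both ranks of this bimodule are $m$. As $\Phi$ preserves
intersections, different sets give different subbimodules $N=\Phi(\cN)$. By
\eqref{fin} and Lemma \ref{bg} (ii), these are all $N$ for which $P/N$ has
finite right rank. Finally, $N\subseteq\Omega$ exactly if the set contains
$X\bx V_1$. Both ranks of $\Omega/N$ then equal the sum of the numbers $m$
over the other members of the set.
\end{proof}

For the rest of the section, $\mu=q^n$ with $n\geq1$, and $m$ is odd. We use
the simple $D$-modules
\[
T_m=V_n\bx V_m,\qquad Y_m=Y\bx V_m,\qquad R_m=V_n\bx X_{q^{-m}},
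\]
and the module $G_m=X^\vee\bx V_m$. The only proper nonzero submodule of
$G_m$ is $T_m$, with quotient $Y_m$. On all four modules $C'$ acts by
$q^m+q^{-m}$, and these numbers are distinct for distinct $m$.

Put $\cM''=I\cM'=I\ox Y$. By \eqref{sing} there is a nonzero $U$-linear map
$\psi:Y\to Y_m$. Define $\varphi_m:\cM''\to G_m$ by
$\varphi_m(b\ox v)=b\,\tilde v$, where $\tilde v\in G_m$ is any preimage of
$\psi(v)$. This is well-defined because $I\,T_m=0$, and it is $D$-linear.
Since $I$ annihilates no nonzero element of $Y$, the image is not contained
in $T_m$. So $\varphi_m$ is surjective. For odd $r$, put
$\cN_r=\bigcap_{m\leq r}\ker\varphi_m$. Then
\begin{equation}
\label{sum}
\cM''/\cN_r\cong\textstyle\bigoplus_{m\leq r}G_m .
\end{equation}

\begin{lemma}
\label{key}
A $D$-submodule $\cN\subseteq\cM$ which satisfies \eqref{fin} contains
$\cN_r$ for all large $r$.
\end{lemma}

\begin{proof}
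Let $r\geq\dim(\cM'/(\cM'\cap\cN))^{q^{-n}}$. The module
$\cM'/\cM''=(\cB/I)\ox Y$ is small, hence so are $\cM'/\cN_r$ and
$M=\cM'/(\cN\cap\cN_r)$. Write $M_i=M^{q^{n-2i}}$ for $i\geq0$, and put
$W=M_n$. By Lemma \ref{small}, $W$ is a finite dimensional $U'$-module on
which $K=q^{-n-1}$.

\smallskip
(a) We show that $W$ is generated by one vector fixed by $K'$. The module $M$
is generated by a vector $v=\sum_iv_i$, $v_i\in M_i$, with
$\hat Kv=q^{-n-1}v$ and $\hat Ev=0$. Since $\hat E=E+KE'$, we have
\begin{equation}
\label{rec}
Ev_{i+1}=-KE'v_i\qquad(i\geq0).
\end{equation}
The algebra $U_\mu$ is spanned by the elements $K^lE^j$ and $K^lF^j$. So $W$
is generated over $U'$ by the vectors $w_i=F^{n-i}v_i$ for $i<n$ and
$E^{i-n}v_i$ for $i\geq n$. By \eqref{rec}, the latter lie in $U'v_n$.
Applying $F^{n-i}$ to \eqref{rec} gives, with
$[k]=(q^k-q^{-k})/(q-q^{-1})$ and $w_n=v_n$,
\[
[i+1]\,[n-i-1]\,w_{i+1}=-q^{n-1-2i}\,E'w_i\qquad(0\leq i<n).
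\]
Hence $w_i$ equals $E'^iw_0$ up to a nonzero factor for $i<n$, and
$E'^nw_0=0$. But $K'w_0=q^{-2n}w_0$, and $E'^n$ is injective on this weight
space of a finite dimensional module. So $w_i=0$ for all $i<n$. Thus
$W=U'v_n$, and $K'v_n=v_n$.

\smallskip
(b) By (a), $W$ is a multiplicity free sum of modules $V_m$ with $m$ odd. The
module $M$ embeds into $\cM'/(\cM'\cap\cN)\oplus\cM'/\cN_r$, and
$(\cM'/\cM'')^{q^{-n}}=0$. By \eqref{sum} and the choice of $r$, only
$m\leq r$ can occur. Therefore $\dim W\leq\sum_{m\leq r}m$.

\smallskip
(c) We have $M_i=F^{i-n}W$ for $i\geq n$, so $f^n$ annihilates $M/U_\mu W$.
The annihilator in $\cB$ of a $D$-module is costable. Hence this one contains
$I$, and $IM\subseteq U_\mu W$. The space $U_\mu W\cap M_i$ is $E^{n-i}W$ or
$F^{i-n}W$, so $\dim(IM\cap M_i)\leq\sum_{m\leq r}m$ for all $i$. On the
other hand, $IM=\cM''/(\cN\cap\cN_r)$ maps onto the module \eqref{sum}, in
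which each of the corresponding eigenspaces has exactly this dimension. So
the map is bijective, which means $\cN_r\subseteq\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} (ii)]
By Lemmas \ref{bg} and \ref{key}, we have to find the submodules of
$Q=\cM/\cN_r$ for large $r$, and the ranks of the corresponding bimodules.

\smallskip
(a) \emph{Composition factors.} The quotients in the Verma filtration of
$V_n^*\ox X$ have distinct Casimir eigenvalues. Hence
\[
\cM/I\cM=\End(V_n)\ox X=V_n\bx(V_n^*\ox X)
=\textstyle\bigoplus_{m<2n}V_n\bx X_{q^m}.
\]
The summands are uniserial with top $T_m$ and socle $R_m$, and the image of
$\cM'$ is the sum of the socles. Under Lemma \ref{bg} (iii), $I\cM$ and
$\cM'$ correspond to $IP$ and $PI$, which the reflection exchanges. So
$\cM/\cM'$ is also a direct sum of $n$ uniserial modules of length two, and
the image of $I\cM$ is the sum of their socles. Their tops are therefore the
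$T_m$ with $m<2n$. We call their socles $L_m$.

Since $\cM''=I\cM\cap\cM'$, the module $Q$ has finite length. It is the
direct sum of the generalized eigenspaces $Q_m$ of $C'$ for $q^m+q^{-m}$,
$m\leq r$, and $Q_m$ does not depend on $r$. Every submodule of $Q$ is a
direct sum of submodules of the $Q_m$. For $m>2n$ we have $Q_m=G_m$. For
$m<2n$ we have $G_m\subseteq Q_m$, and $Q_m/G_m$ is the fibre product over
$T_m$ of the two uniserial modules above. So $Q_m/G_m$ has top $T_m$ and
radical $L_m\oplus R_m$.

\smallskip
(b) \emph{Ranks.} By Lemma \ref{bg} (i), $\Phi(T_m)$ is finite dimensional,
$g(\Phi(Y_m))=m$ and $g(\Phi(R_m))=n$. The bimodule $\Phi(Y_m)$ is a quotient
of $I\ox I$. The bimodule $\Phi(R_m)$ is a quotient of $PI$ and is
annihilated by $I$ on the left. Lemma \ref{rank} (iii) and the reflection
give the following pairs (left rank, right rank):
\[
\Phi(T_m):(0,0),\quad\Phi(Y_m):(m,m),\quad\Phi(R_m):(0,n),\quad
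\Phi(L_m):(n,0).
\]
In particular, these four simple modules are pairwise non-isomorphic, and
$\Phi(Q)$ has finite rank on both sides.

\smallskip
(c) \emph{For $m<2n$, the top of $Q_m$ is $T_m$.} A simple quotient of $Q_m$
in which $G_m$ has nonzero image would be $Y_m$. But $\cM$ is generated by a
vector of weight $q^{n-1}$, and this is not a weight of $Y_m$, whose highest
weight is $q^{m-n-2}$. So $Q_m$ has the same top as $Q_m/G_m$.

The Verma filtration shows that $\Hom_U(X,X\ox V_m)\neq0$. The resulting map
$\cM\to X\bx V_m$ is surjective, because its image cannot be $Y_m$. By Lemma
\ref{key} it factors through $Q_m$. Thus the radical of $Q_m$ maps onto
$Y_m$, and hence onto $L_m\oplus R_m\oplus Y_m$. Since $Q_m$ has length five,
the kernel is the submodule $T_m$ of $G_m$.

\smallskip
(d) \emph{For $m<2n$, this submodule $T_m$ is the socle of $Q_m$.} By (c),
any other simple submodule would be isomorphic to $Y_m$, $R_m$ or $L_m$. A
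submodule $Y_m$ would lie in $G_m$, which is impossible.

The image of $\cM'$ in $Q_m$ has the submodule $G_m$ with quotient $R_m$. A
submodule $R_m$ would split this extension, making $G_m$ a quotient of
$\cM'$. Then $\Hom_U(Y,X^\vee\ox V_m)\neq0$, and $q^{-2n}$ is a weight of
$V_m$ by \eqref{sing}. This contradicts $m<2n$.

Suppose that $L_m$ is a submodule. Then $M=Q_m/L_m$ is small, with simple top
and composition factors $T_m,T_m,R_m,Y_m$. The joint generalized eigenspace
$W$ of $(K,K')$ for $(q^{n-1},q^{m-1})$ has dimension 2, and $E$ and $E'$
annihilate it. From $FE\,W=0$ we get $qK+q^{-1}K^{-1}=q^n+q^{-n}$ on $W$.
This equation for $K$ has simple roots, so $K$ and $K'=K^{-1}\hat K$ are
scalars on $W$. A vector of $W$ outside the radical is then a highest weight
vector for $U_\mu\ox U'$ which generates $M$. This forces $\dim W=1$, a
contradiction.

\smallskip
(e) \emph{Enumeration.} For $m>2n$, the quotients of $Q_m$ are $0$, $Y_m$ and
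$G_m$. They contribute the factor $1+2w^m$.

For $m<2n$, the module $Q_m$ has ten submodules by (c) and (d). They are $0$,
$Q_m$, and the eight between socle and radical, which correspond to the
subsets of $\{L_m,R_m,Y_m\}$. For $m>1$ the quotients contribute the factor
\[
1+(1+s^n)(1+t^n)(1+w^m)+w^{n+m}.
\]

The condition $N\subseteq\Omega$ affects only $m=1$. Here $Q_1$ is replaced
by the kernel of $Q_1\to X\bx V_1$, which is the submodule belonging to
$\{L_1,R_1\}$. Its quotients are $0$, $L_1$, $R_1$, $L_1\oplus R_1$ and the
module itself. They contribute the factor $(1+s^n)(1+t^n)+w^n$.
\end{proof}

By Theorem \ref{th1} (i) and Lemma \ref{rank} (i), a calculus in this list
arises from a left ideal exactly if its $D$-module has no submodule $T_m$ or
$L_m$. For $n=2$ and right dimension 2, this leaves $R_1$ and
$V_2\bx X_{q^3}$. Both have left dimension $0$, in agreement with the two
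solutions found in \cite{H}.

\section{\rm THE DEGENERATE SPHERE}
\label{cone}

The other case left open in \cite{H} is the degenerate sphere. We list its
2-dimensional calculi up to torsion, and we show that the torsion admits no
description with a bounded number of parameters.

Let $u^i_j$ be the generators of $\cA$, and put $a=u^1_1$ and $b=u^1_2$, so
that $ab=q\,ba$. We realize $\cB$ as the span of the monomials $b^ka^j$ of
even degree. Put $e=a^2$ and $z=ba$, and let $J_i$ be the ideal spanned by
the monomials with $k\geq i$. Then $\cB=\dC[e]\oplus z\,\dC[e]\oplus J_2$.

\begin{theorem}
\label{th3}
Let $\cB$ be the degenerate sphere.

(i) The equivariant derivations with $\dr\de=2$ and $\Gamma(\de)$ torsion
free as a right module correspond bijectively to the following left ideals:

\smallskip
$\bullet$ $p\,\dC[e]+J_1$, where $p\in\dC[e]$ is monic of degree 3 and
$p(1)=0$;

$\bullet$ $\dC[e]\,\bigl((e-\zeta)(e-q^4\zeta)+\beta z\bigr)
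+z\,(e-\zeta)\,\dC[e]+J_2$, where $\zeta\in\{1,q^{-4}\}$, $\beta\in\dC$.
\smallskip

\noindent
Every equivariant derivation with $\dr\de=2$ becomes one of these after
division by its right torsion.

(ii) Let $\de$ be an equivariant derivation with $\dr\de<\infty$, and let
$r\geq1$. There is a family of pairwise different equivariant derivations,
indexed by $\dC\dP^r$, which agree with $\de$ modulo torsion and have the
same left and right dimension as $\de$.
\end{theorem}

\begin{proof}
(i) By Theorem \ref{th1} (i), (ii) and Lemma \ref{rank} (i), we have to find
the admissible left ideals $\cL\subseteq\cB^+$ with $\dim\cB/\cL=3$. Here
admissible means stable under all functionals on $\cA$ which vanish on
$\cA\cB^+$.

The element $\partial=KF$ satisfies
$\Delta(\partial)=\partial\ox1+K\ox\partial$. It maps $b^ka^j$ to
$(q^{2j}-1)\,b^{k+1}a^{j-1}$, up to a nonzero factor depending only on $k$.
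So $\partial^k\cB=J_k$, and all powers of $\partial$ vanish on the coideal
$\cA\cB^+$.

Let $\cA_l$ be the span of the matrix coefficients of integer spin at most
$l$. The left ideal $\cA\cB^+$ contains $a^2-1$ and
$b=(u^2_2\,a-q^{-1}u^2_1\,b)\,b$. Modulo the two-sided ideal $\cA\,b$ we have
$u^2_2=a^{-1}$. Hence the image of $\cA_l$ in $\cA/\cA\cB^+$ is spanned by
the $2l+1$ elements $(u^2_1)^ka^k$, $0\leq k\leq2l$. The functionals
$1,\partial,\ldots,\partial^{2l}$ are independent on $\cA_l$, so they span
the dual of this image. Thus $\cL$ is admissible if and only if
$\partial\cL\subseteq\cL$.

For such an $\cL$, put $M=\cB/\cL$ and define monic polynomials $p$, $p_1$ by
\[
\cL+J_1=p\,\dC[e]+J_1,\qquad(\cL\cap J_1)+J_2=z\,p_1\dC[e]+J_2 .
\]
Then $p(1)=0$, $\deg p=\dim M/\partial M$ and
$\deg p_1=\dim\partial M/\partial^2M$. Moreover, $\partial$ is nilpotent on
$M$. Applying $z$ and $\partial$ to an element of $\cL\cap(p+J_1)$ shows that
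$p_1$ divides both $p$ and $p^*=(p(q^4e)-p(e))/e$.

If $\deg p=1$, then $p_1=1$ and $\dim M=1$, which is excluded. If $\deg p=3$,
then $J_1\subseteq\cL$, and we obtain the first family. If $\deg p=2$, then
$J_2\subseteq\cL$ and $p_1=e-\zeta$, where $\zeta$ is a common root of $p$
and $p^*$. The value $\zeta=0$ would force $p=e^2$. So
$p=(e-\zeta)(e-q^4\zeta)$, and we obtain the second family. Conversely, the
listed spaces are pairwise different left ideals of codimension 3. They are
$\partial$-stable because $\partial J_i\subseteq J_{i+1}$ and, in the second
family, $p^*(\zeta)=0$.

\smallskip
(ii) The algebra $\cB$ is graded by spin. Let $P_k$ be the part of $P$ of
total degree $k$; its dimension is asymptotic to $\frac23k^3$. Write
$\Gamma(\de)=\Omega/N$, so that $N\neq0$, and put
$N_k=N\cap\bigoplus_{i\geq k}P_i$. The comodules $N_k/N_{k+1}\subseteq P_k$
form a nonzero graded subbimodule of $P$. Since $\cB\ox\cB^{\rm op}$ is a
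domain, there is a $k_0$ with $\dim N_k/N_{k+1}\geq\dim P_{k-k_0}$ for all
$k\geq k_0$.

Only spins at most $k$ occur in $P_k$, and $\sum_{l\leq k}(2l+1)=(k+1)^2$.
For large $k$, some simple comodule therefore occurs more than $r$ times in
$N_k/N_{k+1}$. This gives a family of subcomodules $N'$ between $N_{k+1}$ and
$N_k$, indexed by $\dC\dP^r$. Each $N'$ is a subbimodule, because elements of
positive degree map $N_k$ into $N_{k+1}$. It has finite codimension in $N$,
so $\Omega/N'$ and $\Omega/N$ agree modulo torsion and have the same ranks.
\end{proof}

Calculi of infinite dimension and the case where $q$ is a root of unity are
not classified here.

\renewcommand\refname{\rm REFERENCES}
\end{document}
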